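\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\Low}{\mathfrak{L}}
\newcommand{\Up}{\mathfrak{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\St}{St}

\title{Sparse LU Factorizations of Eulerian Laplacians\\
through Elimination in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cohen, Kelner, Kyng, Peebles, Peng, Rao
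and Sidford [FOCS'18] that a sparse approximate LU factorization of an Eulerian
Laplacian can be computed in nearly-linear time. Our algorithm eliminates the
vertices in uniformly random order, pairing the incoming and outgoing edges of
each at random. It does not look for diagonally dominant blocks and never
sparsifies an intermediate graph. The only non-elementary tool in its analysis
is the Golden--Thompson inequality.

By itself, this algorithm solves an $n\times n$ Eulerian system with $m$ nonzero
entries to accuracy $\epsilon$ in time $O(m\log^{O(1)}n\log(1/\epsilon))$. To our
knowledge it is the first such solver that needs no graph sparsifier. Sparsifying
the input once gives the full factorization theorem. The dependence on $\epsilon$
improves from $\epsilon^{-8}$ in the running time and $\epsilon^{-6}$ in the size
of the factors to $\epsilon^{-4}$ in both.
\end{abstract}

\section{Introduction}

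A weighted directed graph is \emph{Eulerian} if at each vertex the total weight
entering equals the total weight leaving. Linear systems in the Laplacians of
such graphs are the core case of directed spectral algorithms. General directed
Laplacian systems reduce to them, as does the computation of stationary
distributions, hitting times and personalized PageRank vectors~\cite{CKP16}.

For undirected graphs, nearly-linear time solvers go back to Spielman and
Teng~\cite{ST04}. Kyng and Sachdeva~\cite{KS16} later found a very simple one:
run Gaussian elimination in random order and sample the fill-in. The directed
case has needed more machinery. Cohen et al.~\cite{CKP17} introduced Eulerian
sparsifiers and used them to reach almost-linear time. Nearly-linear time was
reached in~\cite{CKK18} by way of sparse LU factorizations. That algorithm
confines the pivots to diagonally dominant blocks, averages many samples of the
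fill-in at each pivot, and sparsifies the whole graph whenever it grows too dense.

The simplest later treatment that we know of is by Peng and Song~\cite{PS22}.
They avoid martingales by eliminating a diagonally dominant block through
repeated squaring and sparsification, and they track the errors on augmented
matrices. Their output is a chain of Schur complements, applied with inner
iterative solves, in place of a pair of triangular factors. Subsequent work has
improved the sparsifiers on which both solvers rest~\cite{JSS25,PSZZ26}.

In this paper we show that the plain strategy of Kyng and Sachdeva works for
Eulerian graphs, provided that each edge carries a length which determines how
finely it is divided before it is sampled.

\subsection{Our Results}

We prove the following form of the main theorem of~\cite{CKK18}. As in that
paper, arithmetic is exact, and ``triangular'' means triangular after a
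reordering of the vertices that the algorithm outputs. We write
$U_L=(L+L^\top)/2$, and $\Otil$ hides factors polylogarithmic in $n$ and
$1/\epsilon$.\footnote{In~\cite{CKP17,CKK18} this notation may also hide
logarithms of a condition number. Here, as there, such a factor could enter only
through the sparsifier of Theorem~\ref{thm:sparsify}. None of our other bounds
depends on the edge weights.}

\begin{theorem}[Sparse LU]\label{thm:main}
Let $L\in\R^{n\times n}$ be an Eulerian Laplacian with $m$ nonzero entries, let
$\epsilon\in(0,1/2)$ and let $0<\delta<1/n$. With probability $1-O(\delta)$, in
time $\Otil(m+n\epsilon^{-4}\log^{O(1)}(1/\delta))$, one can compute a lower
triangular $\Low$ and an upper triangular $\Up$ with
$\Otil(n\epsilon^{-4}\log^5(1/\delta))$ nonzero entries such that some symmetric
positive semidefinite (PSD) matrix $F$ satisfies
\begin{enumerate}
\item $U_L\preceq F\preceq O(n^2\log^2 n)\,U_L$,
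\item $\|F^{\dagger/2}(L-\Low\Up)F^{\dagger/2}\|_2\le\epsilon$, and
\item $(\Low\Up)^\top F^\dagger(\Low\Up)\succeq F/O(\log^2 n)$.
\end{enumerate}
\end{theorem}

Theorem~1.1 of~\cite{CKK18} has the same conclusions, with an unspecified
polynomial in the first, time $\Otil(m+n\epsilon^{-8}\log^{O(1)}(1/\delta))$, and
$n\epsilon^{-6}\log^{O(1)}(1/\delta)$ nonzero entries. It follows from
Theorem~\ref{thm:main} because $\log n<\log(1/\delta)$ and
$\log^{O(1)}(1/\epsilon)=O(\epsilon^{-2})$.

We call the sparsifier of~\cite{CKP17} once, on the input, and only to replace
$m$ by $n$ in the size of the factors. The solver does not need it.

\begin{corollary}[Eulerian Solver without Sparsification]\label{cor:solver}
Let $L$ and $\epsilon$ be as above and let $b\in\im L$ (for a strongly connected
graph, this means $b\perp\mathbf 1$). With high probability, in time
$O(m\log^{10}n\log(1/\epsilon))$, one can compute a vector $x$ with
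$\|x-L^\dagger b\|_{U_L}\le\epsilon\|L^\dagger b\|_{U_L}$.
\end{corollary}

We have not optimized the logarithms. The solver obtained
from~\cite{PS22,JSS25} has fewer of them.

\subsection{Overview of Approach}

We keep three ideas from~\cite{CKK18}: the rule for pairing edges at a pivot,
the division of the error analysis into $O(\log n)$ phases, and the construction
of $F$ from the symmetric parts of the Laplacians at which the phases begin. The
random order, the division of edges into parallel copies, and the use of a
triangle inequality to keep the samples small come from~\cite{KS16}. No lemma of
either paper is assumed. The four steps below are where the proof becomes shorter.

\paragraph{Lengths in Place of Resparsification (Section~\ref{sec:vertex}).}
An input edge of weight $w$ gets length $1/w$, and lengths add when two edges are
joined, as in the random-walk constructions of undirected Schur
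complements~\cite{DGGP19,SZ23}. At a pivot we divide the edges until weight times
length is at most a threshold $\tau$, and then pair them \emph{once}. The sum of
weight times length over the graph never increases, so few edges are ever created.
The pairing is accurate because its error is a martingale with rank-one steps of
size $O(\tau)$, and the squares of these steps telescope.

\paragraph{Cycles in Place of Diagonal Dominance (Section~\ref{sec:schur}).}
Elimination can enlarge the symmetric part of an Eulerian Laplacian by a factor
of order $n$, for example when it removes a long arc of a directed cycle. Long
arcs turn out to be the only obstruction. For the analysis, we decompose the
graph into cycles. A random half of the vertices is unlikely to contain more than
logarithmically many consecutive vertices of any of them, and Cauchy--Schwarz
then bounds the growth.

\paragraph{One Potential per Phase (Section~\ref{sec:phase}).}
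In~\cite{CKK18} the matrix Freedman inequality is applied to the error, and again
to a second martingale that controls its variance. We follow a single trace
exponential, whose expectation grows by a constant factor in each phase.

\paragraph{A Test Vector for the Final Norm (Section~\ref{sec:accum}).}
The third conclusion of Theorem~\ref{thm:main} is proved in~\cite{CKK18} through
a calculus of pseudoinverses of nested singular Schur complements. We instead
construct for each $x$, by back substitution, a vector $y$ for which
$y^\top\Low\Up x$ is large.

\subsection{Paper Outline}

Section~\ref{sec:alg} gives the algorithm, bounds its cost, and derives
Theorem~\ref{thm:main} and Corollary~\ref{cor:solver} from two lemmas. The first
is proved in Sections~\ref{sec:vertex}--\ref{sec:phase} and the second in
Section~\ref{sec:accum}.

\subsection{Preliminaries}

\paragraph{Norms and Approximation:}
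For PSD $H$, let $\|x\|_H=\sqrt{x^\top Hx}$, and let $H^{\dagger/2}$ be the square
root of the pseudoinverse $H^\dagger$. A matrix $E$ is \emph{$\eta$-small in $H$} if
\[
|y^\top Ex|\le\eta\|x\|_H\|y\|_H\qquad\text{for all }x,y.
\]
Equivalently, the rows and columns of $E$ lie in $\im H$ and
$\|H^{\dagger/2}EH^{\dagger/2}\|_2\le\eta$. Smallness is preserved when $H$ is
enlarged. By Cauchy--Schwarz, if each $E_p$ is $\eta$-small in $H_p$, then
$\sum_pE_p$ is $\eta$-small in $\sum_pH_p$.

\paragraph{Eulerian Laplacians:}
Graphs have positive weights and no loops, and may have parallel edges. We assume
that the input has no isolated vertices, so $m\ge n\ge2$, but no graph is assumed
to be connected. With $\chi_a$ the indicator vector of vertex $a$, the Laplacian
of a graph is $S=\sum_{e=(a,b)}w_e(\chi_a-\chi_b)\chi_a^\top$. For an Eulerian graph,
\begin{equation}\label{eq:energy}
x^\top Sx=\|x\|_{U_S}^2=\frac12\sum_{e=(a,b)}w_e(x_a-x_b)^2 .
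\end{equation}
In particular $U_S$ is PSD and $\im S\subseteq\im U_S$. The \emph{star}
$\St_v(S)$ is the sum of $w_e(\chi_a-\chi_b)(\chi_a-\chi_b)^\top$ over the edges
$e=(a,b)$ that enter or leave $v$. Thus $\sum_v\St_v(S)=4U_S$.

\paragraph{Trace Inequalities:}
For symmetric $A$ and $B$ we use the Golden--Thompson inequality
$\tr e^{A+B}\le\tr(e^Ae^B)$, and the fact that $A\preceq B$ implies
$\tr e^A\le\tr e^B$. See~\cite{Bha97}.

\section{Main Algorithm}\label{sec:alg}

The algorithm takes a failure parameter $\delta<1/n$ and an accuracy $\eta$.
Throughout,
\begin{equation}\label{eq:param}
q=\lceil\log_2n\rceil,\qquad 0<\eta\le\frac1{20q},\qquad
h=\lceil5\log_2(1/\delta)\rceil,\qquad \tau=\frac{\eta^2}{3600\,h^4}.
\end{equation}

\begin{algorithm}[ht]
\caption{$\textsc{RandomLU}(L,\eta,\delta)$}\label{alg:main}
$S^{(0)}\gets L$. Give each edge $e$ of the graph of $L$ the length $\rho_e=1/w_e$.\;
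\For{$i=1,\dots,n$}{
  Choose $v=v_i$ uniformly among the vertices not yet chosen, and let $s=S^{(i-1)}(v,v)$.\;
  Set $c_i\gets S^{(i-1)}(:,v)/s$ and $r_i^\top\gets S^{(i-1)}(v,:)$. If $s=0$, set both to zero instead.\;
  Replace each edge $e$ at $v$ by $\lceil w_e\rho_e/\tau\rceil$ parallel edges of length $\rho_e$ that share its weight equally.\label{ln:divide}\;
  \While{$v$ has an incident edge}{
    Let $e$ be a lightest edge at $v$, and let $w=w_e$.\;
    Choose an edge $e'$ on the other side of $v$ (leaving $v$ if $e$ enters it, and vice versa) with probability proportional to its weight. The two edges form a walk $a\to v\to b$.\;
    Subtract $w$ from the weights of $e$ and $e'$, and delete edges of weight zero.\;
    If $a\ne b$, add an edge $(a,b)$ of weight $w$ and length $\rho_e+\rho_{e'}$.\;
  }
  Let $S^{(i)}$ denote the $n\times n$ Laplacian of the current graph.\;
}
\Return $\Low$, whose column $v_i$ is $c_i$, and $\Up$, whose row $v_i$ is $r_i^\top$.\;
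\end{algorithm}

We call an iteration of the while loop in Algorithm~\ref{alg:main} a
\emph{pairing}. A pairing keeps the graph Eulerian, so $e'$ always exists. It
deletes an edge at $v$ and adds none there, so the loop ends with $v$ isolated.
Hence $c_i$ and $r_i$ vanish on $v_1,\dots,v_{i-1}$, and the factors are
triangular. Moreover, $c_i$ and $r_i$ are either both zero or both nonzero at
$v_i$. Solving for the coordinates $v_j,v_{j-1},\dots,v_{i+1}$ in turn gives the
following.

\begin{fact}[Back Substitution]\label{fact:sub}
For every $x\in\R^n$ and $0\le i\le j\le n$, some $y$ agrees with $x$ outside
$\{v_{i+1},\dots,v_j\}$ and has $r_t^\top y=0$ for all $i<t\le j$. The same holds
with $c_t$ in place of $r_t$.
\end{fact}

\begin{lemma}[Cost]\label{lem:cost}
Suppose that $L$ has $m$ nonzero entries. Let $D$ be the sum, over all pivots, of
the number of edges at the pivot just after line~\ref{ln:divide}. Then
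$\E D\le N$ for some $N=O(m\tau^{-1}\log^2n)$. The factors have $O(D)$ nonzero
entries, and the running time is $O(m+D\log D)$.
\end{lemma}

\begin{proof}
The sum $\sum_ew_e\rho_e$ is at most $m$ initially. Line~\ref{ln:divide}
preserves it, and a pairing removes $w(\rho_e+\rho_{e'})$ from it and puts back
at most that much. So it is always at most $m$.

Line~\ref{ln:divide} increases the number of edges by at most
$\sum_{e\text{ at }v}w_e\rho_e/\tau$. When $k$ vertices remain, this has
expectation at most $2m/(k\tau)$. Pairings do not increase the number of edges,
so the expected number of edges is $O(m\tau^{-1}\log n)$ before every pivot. A
pivot chosen uniformly among $k$ vertices therefore contributes
$O(m\tau^{-1}\log n)/k$ to $\E D$. Summing over $k$ gives the bound on $\E D$.

The size of the factors is immediate. There are at most $D$ pairings, and each
takes $O(\log D)$ time if the edges on each side of $v$ are kept in a balanced
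search tree, ordered by weight and storing subtree weights.
\end{proof}

To make these bounds hold in the worst case, we abandon a run as soon as $D$
would exceed $2N$, and make up to $\lceil\log_2(1/\delta)\rceil$ independent
attempts. By Markov's inequality, each attempt finishes with probability at least
$1/2$. So some attempt finishes with probability at least $1-\delta$, and
conditioning on finishing at most doubles the probability of any bad event. The
factors then have $O(N)$ nonzero entries and take $O(N\log N\log(1/\delta))$ time
to compute. It thus suffices to analyze the error of one uninterrupted run.

The approximation to $L$ after $i$ pivots is
\[
L^{(i)}=\sum_{j\le i}c_jr_j^\top+S^{(i)} .
\]
For the analysis only, we group the pivots into phases. Let
$i_p=n-\lceil n/2^p\rceil$. For $0\le p<q$, \emph{phase $p$} consists of the pivots
$v_i$ with $i_p<i\le i_{p+1}$, so it eliminates $\lfloor k/2\rfloor$ of the
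$k=n-i_p$ remaining vertices. Its starting Laplacian and its error are
\[
S_p=S^{(i_p)}\qquad\text{and}\qquad E_p=L^{(i_{p+1})}-L^{(i_p)} .
\]
Since $i_q=n-1$ and the last vertex is isolated, $L^{(i_q)}=\Low\Up$. Therefore
\begin{equation}\label{eq:tail}
\sum_{j>i_p}c_jr_j^\top-S_p=L^{(i_q)}-L^{(i_p)}=E_p+\dots+E_{q-1}.
\end{equation}

\begin{lemma}[Error of a Phase]\label{lem:phase}
With probability $1-O(\delta)$, the matrix $E_p$ is $\eta$-small in $U_{S_p}$ for
every $0\le p<q$.
\end{lemma}

The second lemma is deterministic. We state it for general indices so that the
initial sparsification can be treated as one more phase.

\begin{lemma}[Combining the Phases]\label{lem:accum}
Let $c_j,r_j$ be the vectors from any run of Algorithm~\ref{alg:main}. Take any
indices $0=i_0\le i_1\le\dots\le i_{Q-1}\le n$ and any Eulerian Laplacians
$S_0,\dots,S_{Q-1}$, and put
\[
M_p=\sum_{j>i_p}c_jr_j^\top,\qquad F=\sum_{p=0}^{Q-1}U_{S_p}.
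\]
If $\eta\le1/(10Q)$ and every $M_p-S_p$ is $\eta$-small in $F$, then for all $x$,
\[
\|x\|_F\le5Q\,\|\Low\Up x\|_{F^\dagger}
\qquad\text{and}\qquad
\|x\|_F\le20Qn\,\|x\|_{U_{S_0}} .
\]
\end{lemma}

We quote the sparsifier in the same form in which it is used in~\cite{CKK18}.

\begin{theorem}[{\cite[Theorem 3.16]{CKP17}}]\label{thm:sparsify}
Let $L\in\R^{n\times n}$ be an Eulerian Laplacian with $m$ nonzero entries, and
let $\eta,\delta\in(0,1)$. With probability at least $1-\delta$, in time
$\Otil(m+n\eta^{-2}\log(1/\delta))$, one can compute an Eulerian Laplacian $L'$
with $\Otil(n\eta^{-2}\log(1/\delta))$ nonzero entries such that $L'-L$ is
$\eta$-small in $U_L$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\min\{\epsilon,1/(20q)\}$. Compute $L'$ by Theorem~\ref{thm:sparsify}
and run $\textsc{RandomLU}(L',\eta,\delta)$. In Lemma~\ref{lem:cost} we have
$N=\Otil(n\epsilon^{-4}\log^5(1/\delta))$, which gives the size and the running time.

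Suppose that the sparsifier succeeds and that the event of Lemma~\ref{lem:phase}
holds. Put $F=U_L+\sum_{p<q}U_{S_p}$. Each matrix in~\eqref{eq:tail} is
$\eta$-small in $F$, and so is
\[
\Low\Up-L=(L'-L)+E_0+\dots+E_{q-1}.
\]
This proves the second conclusion. Now apply Lemma~\ref{lem:accum} with
$Q=q+1\le2q$ to the Laplacians $L,S_0,\dots,S_{q-1}$ and the indices
$0,i_0,\dots,i_{q-1}$. It gives
$(\Low\Up)^\top F^\dagger(\Low\Up)\succeq F/(25Q^2)$ and
$F\preceq400Q^2n^2U_L$. Finally, $U_L\preceq F$ by definition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solver}]
Run \textsc{RandomLU} on $L$ itself, with $\eta=1/(20q)$ and $\delta=n^{-C}$ for a
constant $C>1$. Then $N=O(m\log^8n)$, and the factorization takes
$O(m\log^{10}n)$ time. Put $M=\Low\Up$ and $F=\sum_{p<q}U_{S_p}$. As above, with
probability $1-O(\delta)$ the matrix $M-L$ is $\eta$-small in $F$ and
Lemma~\ref{lem:accum} applies with $Q=q$.

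Since $\im L\subseteq\im F$, smallness gives $\im M\subseteq\im F$. The lemma
gives $\ker M\subseteq\ker F$. Comparing ranks, $\im M=\im F\supseteq\im L$. So we
may run the usual preconditioned Richardson iteration: start from $x_0=0$, solve
$Mz=b-Lx_t$ by forward and back substitution (skipping zero pivots), and set
$x_{t+1}=x_t+z$. A step takes $O(N)$ time. The errors $e_t=L^\dagger b-x_t$
satisfy $Me_{t+1}=(M-L)e_t$, so
\[
\|e_{t+1}\|_F\le5q\|(M-L)e_t\|_{F^\dagger}\le5q\eta\|e_t\|_F=\tfrac14\|e_t\|_F .
\]
Hence $\|e_t\|_{U_L}\le4^{-t}\cdot20qn\,\|L^\dagger b\|_{U_L}$, and
$O(\log(n/\epsilon))$ steps suffice.
\end{proof}

\section{Vertex Elimination as a Rank-One Martingale}\label{sec:vertex}

Here we analyze the error made at one pivot. Let $d(a,b)$ be the shortest-path
distance in the graph given to \textsc{RandomLU}, with edge lengths $1/w_e$ and
with directions ignored. By the triangle inequality, every edge $e=(a,b)$ that
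ever appears has $d(a,b)\le\rho_e$.

\begin{lemma}[Single Pivot]\label{lem:vertex}
Condition on the first $i-1$ eliminations and on $v_i=v$. Let $U$ be a PSD matrix
such that
\begin{equation}\label{eq:dist}
(x_a-x_b)^2\le4\,d(a,b)\,\|x\|_U^2
\end{equation}
for all $x$ and all $a,b\notin\{v_1,\dots,v_{i-1}\}$ at finite distance. Then
$L^{(i)}-L^{(i-1)}=\sum_tf_tg_t^\top$, where $t$ runs over the pairings at $v$,
the vectors $f_t,g_t$ are determined by the first $t$ pairings, and
\begin{enumerate}
\item $f_tg_t^\top$ has mean zero given the earlier pairings,
\item $f_tf_t^\top\preceq16\tau U$ and $g_tg_t^\top\preceq16\tau U$ in every outcome, and
\item $\sum_t(f_tf_t^\top+g_tg_t^\top)\preceq\St_v(S^{(i-1)})$ in every outcome.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v$ is not isolated. At any point in the while loop, let
$\lambda_a$ be the total weight of the edges $(a,v)$, let $\mu_b$ be the total
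weight of the edges $(v,b)$, and let $s=\sum_a\lambda_a=\sum_b\mu_b$. Write
$\lambda^0,\mu^0,s^0$ for the initial values, so that
$c_ir_i^\top=(s^0\chi_v-\mu^0)(s^0\chi_v-\lambda^0)^\top/s^0$.

The matrix $L^{(i)}-L^{(i-1)}=c_ir_i^\top+S^{(i)}-S^{(i-1)}$ vanishes on row and
column $v$. Outside that row and column, a pairing changes the Laplacian by
$-w\chi_b\chi_a^\top$, whether or not $a=b$. Hence
\begin{equation}\label{eq:err}
L^{(i)}-L^{(i-1)}=\frac{\mu^0(\lambda^0)^\top}{s^0}-\sum_tw_t\chi_{b_t}\chi_{a_t}^\top .
\end{equation}

A pairing replaces $\lambda,\mu,s$ by $\lambda'=\lambda-w\chi_a$,
$\mu'=\mu-w\chi_b$ and $s'=s-w$. Put
\[
\alpha=\chi_a-\lambda/s,\qquad\beta=\chi_b-\mu/s,\qquad\kappa=ws/s'.
\]
Expanding both sides verifies the following identity, which is the update formula
for a running covariance~\cite{Wel62}:
\begin{equation}\label{eq:welford}
w\chi_b\chi_a^\top+\frac{\mu'\lambda'^\top}{s'}-\frac{\mu\lambda^\top}{s}
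=\kappa\,\beta\alpha^\top .
\end{equation}
In the last pairing $s'=0$ and $\alpha=\beta=0$. There we set $\kappa=0$,
and~\eqref{eq:welford} holds with the second term omitted. Define
$f_t=-\sqrt\kappa\,\beta$ and $g_t=\sqrt\kappa\,\alpha$ using the values at
pairing $t$. Summing~\eqref{eq:welford} over $t$ and comparing
with~\eqref{eq:err} gives $L^{(i)}-L^{(i-1)}=\sum_tf_tg_t^\top$.

\emph{Part 1.} If the lightest edge enters $v$, then $\kappa$ and $\alpha$ are
fixed by the past, and $b$ has distribution $\mu/s$, so $\E\beta=0$. The other
case is symmetric.

\emph{Part 2.} Except in the last pairing, the side of $v$ that contains the
lightest edge contains another edge, so $s\ge2w$. Thus $\kappa\le2w$ always.
Every edge now at $v$ has weight at least $w$, and its weight times its length is
at most $\tau$. So its length is at most $\tau/w$, and any two current neighbors
of $v$ are within distance $2\tau/w$. Since $\alpha^\top x$ is an average of the
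differences $x_a-x_{a'}$ over current neighbors $a'$, \eqref{eq:dist} gives
\[
(g_t^\top x)^2\le2w\cdot4\cdot\frac{2\tau}w\,\|x\|_U^2=16\tau\|x\|_U^2 .
\]
The same argument applies to $f_t$.

\emph{Part 3.} The algebraic identity~\eqref{eq:welford} also holds with
$\lambda,a,\alpha$ in place of $\mu,b,\beta$. Summing that version over $t$ gives
$\sum_tg_tg_t^\top=\diag(\lambda^0)-\lambda^0(\lambda^0)^\top/s^0$. Therefore
\[
\sum_t(g_t^\top x)^2=\min_{\xi\in\R}\sum_a\lambda^0_a(x_a-\xi)^2
\le\sum_a\lambda^0_a(x_a-x_v)^2 .
\]
Likewise $\sum_t(f_t^\top x)^2\le\sum_b\mu^0_b(x_b-x_v)^2$. The two bounds add up
to $x^\top\St_v(S^{(i-1)})x$.
\end{proof}

\section{Schur Complements of Scattered Sets}\label{sec:schur}

Here we bound how much the symmetric part of the Laplacian can change within a
phase. Every Eulerian Laplacian $S$ is a positive combination of the Laplacians
of at most $n^2$ simple directed cycles with unit weights. To see this, merge
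parallel edges, and then repeatedly find a cycle and subtract its least edge
weight from all of its edges. Fix one such decomposition for each $S$.

\begin{definition}
A set $T$ of vertices is \emph{$h$-scattered} in $S$ if no cycle of the
decomposition has $h+1$ distinct consecutive vertices in $T$.
\end{definition}

The next lemma is a local version of the known sector condition for Markov chains
made of short cycles; see~\cite{Mat06} and~\cite[Section 13]{Lan19}. It holds for
every positive integer $h$. Note that every set is $n$-scattered.

\begin{lemma}\label{lem:sector}
If $z$ is supported on a set that is $h$-scattered in $S$, then
$|z^\top Sx|\le2h\|z\|_{U_S}\|x\|_{U_S}$ for all $x$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz over the cycles, it suffices to treat the case in which $S$ is
one cycle $1\to2\to\dots\to k\to1$ with unit weights. With indices modulo $k$,
\[
z^\top Sx=\sum_j(z_j-z_{j+1})x_j=\sum_jz_j(x_j-x_{j-1}).
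\]
If $k>h$, then for every $j$ one of $z_j,\dots,z_{j+h}$ is zero. If $k\le h$, we
can arrange the same by adding a constant to $z$, which changes neither side of
the claim. Hence $|z_j|\le\sum_{t=0}^{h-1}|z_{j+t}-z_{j+t+1}|$, and so
$\sum_jz_j^2\le h^2\sum_j(z_j-z_{j+1})^2=2h^2\|z\|_{U_S}^2$. Since
$\sum_j(x_j-x_{j-1})^2=2\|x\|_{U_S}^2$, Cauchy--Schwarz finishes the proof.
\end{proof}

As in~\cite[Section 4]{CKK18}, we pass to Schur complements by comparing a vector
with its harmonic extension.

\begin{lemma}\label{lem:schur}
Let $i\le j$, $S=S^{(i)}$, $U=U_S$ and $T=\{v_{i+1},\dots,v_j\}$. Suppose that
$L^{(j)}-L^{(i)}$ is $\eta$-small in $U$, where $\eta\le1/2$.
\begin{enumerate}
\item For every $x$, some $y$ agrees with $x$ outside $T$ and has
$(1-\eta)\|y\|_U^2\le x^\top S^{(j)}x$.
\item If $T$ is $h$-scattered in $S$, then $U_{S^{(j)}}\preceq54h^2\,U$.
\end{enumerate}
\end{lemma}

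\begin{proof}
Let $M=S+L^{(j)}-L^{(i)}=\sum_{i<t\le j}c_tr_t^\top+S^{(j)}$. By hypothesis,
$u^\top Mu$ lies between $(1-\eta)\|u\|_U^2$ and $(1+\eta)\|u\|_U^2$ for every
$u$. Given $x$, take $y$ from Fact~\ref{fact:sub}, so that $My=S^{(j)}y$. The
matrix $S^{(j)}$ vanishes on the rows and columns in $T$, so
$y^\top My=x^\top S^{(j)}x$. This proves Part~1.

The vector $z=y-x$ is supported on $T$, so $z^\top My=0$. By Lemma~\ref{lem:sector},
\[
\tfrac12\|z\|_U^2\le z^\top Mz=-z^\top Mx\le(2h+\tfrac12)\|z\|_U\|x\|_U .
\]
Thus $\|y\|_U\le\|x\|_U+\|z\|_U\le(4h+2)\|x\|_U\le6h\|x\|_U$, and
$x^\top S^{(j)}x\le\frac32\|y\|_U^2\le54h^2\|x\|_U^2$.
\end{proof}

\section{The Error of One Phase}\label{sec:phase}

We now prove Lemma~\ref{lem:phase} by the trace exponential
method~\cite{AW02,Oli09,Tro11}. Lemma~\ref{lem:vertex} bounds the sum of the
squared steps in every outcome, so the following simple estimate is enough. The
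scalar inequality behind it is familiar from online learning~\cite{CMS07}.

\begin{lemma}\label{lem:mgf}
Let $A$ and $B$ be fixed symmetric matrices. Let $Y_1,Y_2,\dots$ be a martingale
difference sequence of symmetric matrices, of bounded length, such that
$\|Y_t\|_2\le1/2$ and $\sum_tY_t^2\preceq A$ in every outcome. Then
$\E\tr\exp(B+\sum_tY_t)\le\tr(e^Be^A)$.
\end{lemma}

\begin{proof}
Pad the sequence with zeros to a fixed length, and let
$Z_t=B+A+\sum_{u\le t}(Y_u-Y_u^2)$. Since $e^{y-y^2}\le1+y$ for $|y|\le1/2$,
Golden--Thompson gives
\[
\tr e^{Z_t}\le\tr\bigl(e^{Z_{t-1}}e^{Y_t-Y_t^2}\bigr)
\le\tr\bigl(e^{Z_{t-1}}(I+Y_t)\bigr).
\]
Taking expectations and iterating, $\E\tr e^{Z_t}\le\tr e^{B+A}\le\tr(e^Be^A)$.
The final $Z_t$ satisfies $Z_t\succeq B+\sum_uY_u$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Condition on the history before phase $p$, and suppose that $E_{p'}$ is
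$\eta$-small in $U_{S_{p'}}$ for all $p'<p$. Write $U=U_{S_p}$ and $k=n-i_p$.
Since $q\le n$, it suffices to show that $E_p$ is $\eta$-small in $U$ with
probability $1-O(\delta/n)$.

\emph{Step 1: distances.} Cauchy--Schwarz along a shortest path, together
with~\eqref{eq:energy}, gives $(x_a-x_b)^2\le2d(a,b)\|x\|_{U_{S_0}}^2$ for all $x$
and all $a,b$ at finite distance. By Part~1 of Lemma~\ref{lem:schur}, an inequality
of this form passes from $S_{p'}$ to $S_{p'+1}$, for the vertices that survive
phase $p'$, at the cost of a factor $(1-\eta)^{-1}$. Indeed, we apply it to $y$,
which agrees with $x$ at those vertices. As $(1-\eta)^{-p}\le2$,
condition~\eqref{eq:dist} holds for $U$ and all vertices present at the start of
phase $p$. So Lemma~\ref{lem:vertex} applies, with this $U$, to every pivot of
the phase. In particular, by its Part~2, all errors in the phase have their rows
and columns in $\im U$.

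\emph{Step 2: the potential.} Write $\widehat X=U^{\dagger/2}XU^{\dagger/2}$ for
matrices and $\hat f=U^{\dagger/2}f$ for vectors. Let $\theta=h/\eta$ and define
\[
\mathcal D(X)=\theta\begin{pmatrix}0&\widehat X\\ \widehat X^\top&0\end{pmatrix},
\qquad
\Phi_i=\tr\exp\mathcal D\bigl(L^{(i)}-L^{(i_p)}\bigr)
\quad\text{for }i_p\le i\le i_{p+1}.
\]
Then $\Phi_{i_p}=2n$. The largest eigenvalue of $\mathcal D(X)$ is
$\theta\|\widehat X\|_2$, so $\Phi_i\ge e^h$ whenever $L^{(i)}-L^{(i_p)}$ is not
$\eta$-small in $U$. Call the index $i$ \emph{good} if $L^{(i)}-L^{(i_p)}$ is
$\eta$-small in $U$ and $\{v_{i_p+1},\dots,v_i\}$ is $h$-scattered in $S_p$.

Condition on the first $i$ eliminations, where $i<i_{p+1}$ is good. For each
remaining vertex $v$, let $A_v$ be the block diagonal matrix with two blocks, both
equal to $16\tau\theta^2\,U^{\dagger/2}\St_v(S^{(i)})U^{\dagger/2}$. The stars
sum to $4U_{S^{(i)}}$, so Part~2 of Lemma~\ref{lem:schur} and~\eqref{eq:param} give
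\begin{equation}\label{eq:sumA}
\sum_vA_v\preceq16\tau\theta^2\cdot4\cdot54h^2\,I=\frac{3456}{3600}\,I\preceq I .
\end{equation}
Given $v_{i+1}=v$, take $f_t,g_t$ from Lemma~\ref{lem:vertex} and put
$Y_t=\mathcal D(f_tg_t^\top)$. These are martingale differences. Since
$\|\hat f_t\|_2^2$ and $\|\hat g_t\|_2^2$ are at most $16\tau$, we have
$\|Y_t\|_2\le16\tau\theta\le1/2$ and
\[
\sum_tY_t^2=\theta^2\sum_t
\begin{pmatrix}\|\hat g_t\|_2^2\,\hat f_t\hat f_t^\top&0\\
0&\|\hat f_t\|_2^2\,\hat g_t\hat g_t^\top\end{pmatrix}\preceq A_v .
\]
Lemma~\ref{lem:mgf}, with $B=\mathcal D(L^{(i)}-L^{(i_p)})$, now gives
$\E[\Phi_{i+1}\mid v_{i+1}=v]\le\tr(e^Be^{A_v})$. By~\eqref{eq:sumA} we have
$0\preceq A_v\preceq I$, so $e^{A_v}\preceq I+2A_v$. The pivot is uniform among
at least $k/2$ vertices. Averaging over it and using~\eqref{eq:sumA} again,
\begin{equation}\label{eq:growth}
\E[\Phi_{i+1}\mid\text{first $i$ eliminations}]\le(1+4/k)\,\Phi_i
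\qquad\text{if $i$ is good.}
\end{equation}

\emph{Step 3: stopping.} Let $i^*$ be the first index of the phase that is not
good, or $i_{p+1}$ if there is none. The phase has at most $k/2$ pivots, so
applying~\eqref{eq:growth} to the stopped sequence $\Phi_{\min(i,i^*)}$ gives
$\E\Phi_{i^*}\le2n(1+4/k)^{k/2}\le2e^2n$.

Let $T$ be the set of all pivots of the phase. If $E_p$ is not $\eta$-small in
$U$, then $i^*$ is not good, so either $\Phi_{i^*}\ge e^h$ or $T$ is not
$h$-scattered in $S_p$. The first event has probability at most $2e^2ne^{-h}$ by
Markov's inequality. For the second, $T$ is a uniformly random set of
$\lfloor k/2\rfloor$ of the $k$ remaining vertices, so it contains any given
$h+1$ of them with probability at most $2^{-h-1}$. The cycles of $S_p$ have at
most $n^3$ runs of $h+1$ consecutive vertices. Since
$2^{-h}\le\delta^5\le\delta/n^4$, the two events have total probability
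$O(\delta/n)$.
\end{proof}

\section{Accumulation of Error across Phases}\label{sec:accum}

It remains to prove Lemma~\ref{lem:accum}. We bound $M_0=\Low\Up$ from below by
exhibiting a test vector, as one does to verify an inf-sup condition in numerical
analysis~\cite{Bab71}.

\begin{proof}[Proof of Lemma~\ref{lem:accum}]
Summing the hypothesis over $p$ shows that, for every $u$,
\begin{equation}\label{eq:coercive}
\sum_pu^\top M_pu\ge(1-Q\eta)\|u\|_F^2\ge\tfrac12\|u\|_F^2 .
\end{equation}
We may assume that $\|x\|_F=1$. Lemma~\ref{lem:sector} with $h=n$ and the
smallness of $M_0-S_0$ give
$|u^\top M_0x|\le(2n\|x\|_{U_{S_0}}+\eta)\|u\|_F$ for all $u$. Hence
\begin{equation}\label{eq:upper}
M_0x\in\im F\qquad\text{and}\qquad
\|M_0x\|_{F^\dagger}\le2n\|x\|_{U_{S_0}}+\eta .
\end{equation}

By Fact~\ref{fact:sub}, choose $y_p$ that agrees with $x$ outside
$\{v_1,\dots,v_{i_p}\}$ and has $c_j^\top y_p=0$ for $j\le i_p$. For $j>i_p$,
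triangularity gives $c_j^\top y_p=c_j^\top x$ and $r_j^\top y_p=r_j^\top x$. So,
writing $\sigma_p=x^\top M_px$,
\[
y_p^\top M_0x=\sigma_p\qquad\text{and}\qquad
y_p^\top M_{p'}y_p=\sigma_{\max(p,p')} .
\]
Our test vector is $y=\sum_py_p$. By~\eqref{eq:coercive},
$y^\top M_0x=\sum_p\sigma_p\ge1/2$. To bound its norm, apply~\eqref{eq:coercive}
to each $y_p$, and then use $\sigma_p\le\|x\|_{U_{S_p}}^2+\eta$ and
$\sum_p\|x\|_{U_{S_p}}^2=1$:
\[
\|y\|_F^2\le Q\sum_p\|y_p\|_F^2\le2Q\sum_{p,p'}\sigma_{\max(p,p')}
=2Q\sum_{p=0}^{Q-1}(2p+1)\sigma_p\le2Q(2Q+Q^2\eta)\le5Q^2 .
\]
Since $M_0x\in\im F$, we have $y^\top M_0x\le\|y\|_F\|M_0x\|_{F^\dagger}$, and so
\[
\|M_0x\|_{F^\dagger}\ge\frac1{2\sqrt5\,Q}\ge\frac1{5Q}.
\]
This is the first claim. Combined with~\eqref{eq:upper} and $\eta\le1/(10Q)$, it
gives $2n\|x\|_{U_{S_0}}\ge1/(10Q)$, which is the second.
\end{proof}

\begin{thebibliography}{99}\small

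\bibitem{AW02} R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Trans. Inform. Theory} 48, 2002.

\bibitem{Bab71} I.~Babu\v{s}ka.
Error-bounds for finite element method. \emph{Numer. Math.} 16, 1971.

\bibitem{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{CMS07} N.~Cesa-Bianchi, Y.~Mansour, and G.~Stoltz.
Improved second-order bounds for prediction with expert advice.
\emph{Machine Learning} 66, 2007.

\bibitem{CKK18} M.~B. Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B. Rao,
and A.~Sidford.
Solving directed Laplacian systems in nearly-linear time through sparse LU
factorizations. \emph{FOCS}, 2018. arXiv:1811.10722.

\bibitem{CKP17} M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao,
A.~Sidford, and A.~Vladu.
Almost-linear-time algorithms for Markov chains and new spectral primitives for
directed graphs. \emph{STOC}, 2017. arXiv:1611.00755.

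\bibitem{CKP16} M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~Sidford, and
A.~Vladu.
Faster algorithms for computing the stationary distribution, simulating random
walks, and more. \emph{FOCS}, 2016. arXiv:1608.03270.

\bibitem{DGGP19} D.~Durfee, Y.~Gao, G.~Goranci, and R.~Peng.
Fully dynamic spectral vertex sparsifiers and applications. \emph{STOC}, 2019.

\bibitem{JSS25} A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian, and Y.~Zhao.
Eulerian graph sparsification by effective resistance decomposition.
\emph{SODA}, 2025. arXiv:2408.10172.

\bibitem{KS16} R.~Kyng and S.~Sachdeva.
Approximate Gaussian elimination for Laplacians: fast, sparse, and simple.
\emph{FOCS}, 2016. arXiv:1605.02353.

\bibitem{Lan19} C.~Landim. Metastable Markov chains.
\emph{Probab. Surveys} 16, 2019. arXiv:1807.04144.

\bibitem{Mat06} P.~Mathieu. Carne--Varopoulos bounds for centered random walks.
\emph{Ann. Probab.} 34, 2006. arXiv:math/0509257.

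\bibitem{Oli09} R.~I. Oliveira.
Concentration of the adjacency matrix and of the Laplacian in random graphs with
independent edges. arXiv:0911.0600, 2009.

\bibitem{PSZZ26} R.~Peng, S.~Sachdeva, P.~Zhang, and Y.~Zhao.
Nested effective resistance partitions and Eulerian sparsification.
arXiv:2612.03239, 2026.

\bibitem{PS22} R.~Peng and Z.~Song.
Sparsified block elimination for directed Laplacians.
\emph{STOC}, 2022. arXiv:2111.10257.

\bibitem{SZ23} S.~Sachdeva and Y.~Zhao.
A simple and efficient parallel Laplacian solver.
\emph{SPAA}, 2023. arXiv:2304.14345.

\bibitem{ST04} D.~A. Spielman and S.-H. Teng.
Nearly-linear time algorithms for graph partitioning, graph sparsification, and
solving linear systems. \emph{STOC}, 2004.

\bibitem{Tro11} J.~A. Tropp. Freedman's inequality for matrix martingales.
\emph{Electron. Commun. Probab.} 16, 2011.

\bibitem{Wel62} B.~P. Welford.
Note on a method for calculating corrected sums of squares and products.
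\emph{Technometrics} 4, 1962.

\end{thebibliography}
\end{document}
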